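\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{Claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mod}[1]{\;(\mathrm{mod}\,#1)}
\newcommand{\stsubsection}[1]{\subsection*{\sc #1}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
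\newcommand\cS{\mathcal{S}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fp{\mathfrak{p}}
\newcommand\Nm{\mathbf{N}}
\newcommand\eps{\varepsilon}
\newcommand\vol{\operatorname{vol}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\begin{document}
\title{Linear equations in primes of the form $p^2+4q^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Sawhney proved that infinitely many primes have the form
$p^2+4q^2$ with $p$ and $q$ prime. We show that these primes satisfy the
generalised Hardy--Littlewood asymptotic for every system of affine-linear
forms of finite complexity. In particular, each large $N\equiv15\Mod{24}$
that is coprime to $5$ is a sum of three of them. More generally, we treat
the primes $x^2+4y^2$ at which finitely many prescribed linear forms in
$x$ and $y$ are all prime.
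\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the theorems that describe how primes meet polynomial conditions
there are two well-developed families. The problem treated here belongs to
both.

In the first family one asks for prime values of a binary quadratic form
whose variables are restricted. Fouvry and Iwaniec \cite{FoI} counted the
primes $x^2+y^2$ with $x$ prime. Friedlander and Iwaniec \cite{FI}
conjectured an asymptotic for the primes $p^2+4q^2$ with both $p$ and $q$
prime, and Green and Sawhney \cite{GS} proved it. The number of such
primes up to $N$ has order $N/(\log N)^3$.

In the second family one evaluates
\begin{equation}\label{corr}
\sum_{n\in K\cap\Z^d}f(\psi_1(n))\cdots f(\psi_t(n))
\end{equation}
for a convex body $K$ and affine-linear forms $\psi_i$ with pairwise
independent linear parts. For the von Mangoldt function this is the
theorem of Green, Tao and Ziegler \cite{GT,GTmob,GTZ}. Asymptotics for
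\eqref{corr} are also known for representation functions of binary
quadratic forms \cite{Mat}, for primes in Chebotarev classes \cite{FKT}
and for certain Piatetski-Shapiro primes \cite{SS}, and lower bounds are
known for Chen primes \cite{BST}. We prove the expected asymptotic for the
primes of Fouvry--Iwaniec and of Green--Sawhney.

The method of Green and Tao needs a majorant of $f$ whose linear
correlations are bounded, and it needs the correlations of $f$ with
nilsequences. Both requirements cause difficulty here. The usual majorants
are short divisor sums in $n$. These do not detect whether the coordinates
in $n=x^2+4y^2$ are prime, and they are too large by a factor
$(\log N)^2$. As for nilsequences, the approach of \cite{GS} replaces the
primality of $x$ and $y$ by congruence conditions. What remains is a
function of the Gaussian prime $x+2iy$, whereas \eqref{corr} calls for a
function of its norm.

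Our majorant keeps the coordinates prime and relaxes the primality of $n$,
by admitting products of two primes of nearly equal size. We show that it
is close to an explicit model in all Gowers norms. There are two steps.
First, we extend the Type I and Type II estimates of \cite{GS} to sums
twisted by a nilsequence in the norm. Second, we prove that, when tested
against such a nilsequence, a congruence condition on a Gaussian prime may
be averaged over rotations. This turns it into a congruence condition on
the norm. The second step rests on the symmetry
$\alpha\gamma\mapsto\bar\alpha\gamma$, which preserves the norm.

\stsubsection{Notation and statement of the main result}
Put $Q(x,y)=x^2+4y^2$. Fix $m\geq1$ pairwise non-proportional linear forms
$\ell_1,\dots,\ell_m\in\Z[x,y]$, each with coprime coefficients. Let
$\Lambda'(n)=\log|n|$ if $|n|$ is prime, and let $\Lambda'(n)=0$
otherwise. For $n\geq1$ define
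\[
R(n):=\frac14\sum_{\substack{(x,y)\in\Z^2\\Q(x,y)=n}}\;
\prod_{j=1}^m\Lambda'(\ell_j(x,y)),\qquad
\varrho(n):=\Lambda'(n)R(n).
\]
In the principal example $(\ell_1,\ell_2)=(x,y)$, the function $\varrho$
is supported on the primes $n=p^2+4q^2$, where it equals
$\log n\log p\log q$.

\begin{definition}[Finite complexity]
A system $\Psi=(\psi_1,\dots,\psi_t)$ of affine-linear forms $\Z^d\to\Z$
has \emph{finite complexity} if the linear parts $\dot\psi_i$ are non-zero
and no two are proportional.
\end{definition}

We next define the local factors. For a prime $p$ let
$\Lambda_p(n)=\frac p{p-1}1_{p\nmid n}$. Write $p'=p$ for odd $p$, and
$2'=8$. If $p\nmid n$ and $Q$ represents $n$ modulo $p'$, set
\[
\sigma_p(n):=\E\Big(\prod_{j=1}^m\Lambda_p(\ell_j(x,y))\;\Big|\;
(x,y)\in(\Z/p'\Z)^2,\ Q(x,y)\equiv n\Mod{p'}\Big).
\]
In all other cases set $\sigma_p(n)=0$. The local factor of $\Psi$ at $p$
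is
\[
\beta_p:=\E_{n\in(\Z/p'\Z)^d}\prod_{i=1}^t
\Lambda_p(\psi_i(n))\,\sigma_p(\psi_i(n)).
\]
Lemma \ref{beta} shows that $\prod_p\beta_p$ converges absolutely.

\begin{mainthm}
Let $d,t,L$ be positive integers. Let $\Psi:\Z^d\to\Z^t$ be a system of
finite complexity whose linear coefficients are at most $L$ in absolute
value. Then, for every convex body $K\subseteq[-N,N]^d$ with
$\Psi(K)\subseteq[1,N]^t$,
\[
\sum_{n\in K\cap\Z^d}\prod_{i=1}^t\varrho(\psi_i(n))
=\vol(K)\prod_p\beta_p+o(N^d).
\]
The error term depends only on $d,t,L$ and the forms $\ell_j$.
\end{mainthm}

\begin{corollary}[Primes of the form $p^2+4q^2$]\label{cor}
Let $(\ell_1,\ell_2)=(x,y)$.
\begin{enumerate}
\item We have
\[
\sum_{n_1+n_2+n_3=N}\varrho(n_1)\varrho(n_2)\varrho(n_3)
=\tfrac12\mathfrak S(N)N^2+o(N^2),
\]
where $\mathfrak S(N)\asymp1$ if $N\equiv15\Mod{24}$ and $5\nmid N$, and
$\mathfrak S(N)=0$ otherwise.
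\item For each $k\geq2$ there is $\mathfrak S_k>0$ such that
\[
\sum_{\substack{n,h\geq1\\n+(k-1)h\leq N}}\prod_{j=0}^{k-1}\varrho(n+jh)
=(\mathfrak S_k+o(1))\frac{N^2}{2(k-1)}.
\]
\end{enumerate}
\end{corollary}

For $t=1$ and $(\ell_1,\ell_2)=(x,y)$ the Main Theorem reduces to the
asymptotic of \cite{GS}, which has a better error term. Prime values of a
quadratic form together with several linear forms are also the subject of
recent work of Achenjang and Woo \cite{AW}. We make no claim of novelty
for $t=1$.

For linear equations, the closest result known to us is due to Grimmelt
\cite{Gri}. Using transference and sieve bounds, he showed that every
large $N\equiv3\Mod4$ is a sum of three Fouvry--Iwaniec primes. The case
$m=1$, $\ell_1=x$ of our theorem supplies an asymptotic formula for this
problem. The mere existence of the progressions in Corollary \ref{cor}(2)
also follows from quasipolynomial bounds in Szemer\'edi's theorem; see
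\cite{KM} for $k=3$ and the preprint \cite{OAI} for all $k$. Such density
results give no asymptotic, and they do not apply to equations like the
one in part (1).

Our error term is ineffective, and binary problems are not covered. We
keep to the form $x^2+4y^2$ in order to use unique factorisation in
$\Z[i]$. Besides the Green--Tao--Ziegler theorem, the proof quotes results
from \cite{LSS}, \cite{Leng}, \cite{KKL} and \cite{Kai}. They are stated
as Propositions \ref{inverse}, \ref{leng}, \ref{kkl} and \ref{kai}.

Throughout, $N$ is large, and implied constants may depend on $d,t,L$ and
the $\ell_j$. We write $[X]=\Z\cap[1,X]$, $[\pm X]=\Z\cap[-X,X]$ and
$e(\theta)=e^{2\pi i\theta}$. Complex conjugation is denoted by $\cC$ and
the divisor function by $\tau$. Finally,
$\Lambda_{<w}=\prod_{p<w}\Lambda_p$ and $\sigma_{<w}=\prod_{p<w}\sigma_p$.

\section{Local densities}

Here we evaluate $\sigma_p$ for large $p$ and examine the singular
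product. Let $\chi_4$ be the non-principal character modulo $4$, and let
$e_j\in\Z^2$ be a primitive zero of $\ell_j$. Call a prime $p$ \emph{good}
if it is odd, it divides no $Q(e_j)$, and no two $\ell_j$ are proportional
modulo $p$. All but finitely many primes are good. Directly from the
definition,
\begin{equation}\label{sigma-triv}
0\leq\sigma_{<w}(n)\ll(\log w)^m.
\end{equation}

\begin{lemma}\label{sigma}
For each odd $p$ there is $c_p\in[-m,m]$ such that
\[
\sigma_p(n)=1-\frac{c_p}p\leg np+O(p^{-2})\qquad(p\nmid n).
\]
\end{lemma}
\begin{proof}
We may assume that $p$ is good. The conic $Q\equiv n\Mod p$ has
$p-\chi_4(p)$ points. The line $\ell_j=0$ contains $1+\leg{nQ(e_j)}p$ of
them, and distinct lines meet only at the origin. With
$c_p=\sum_j\leg{Q(e_j)}p$ we obtain
\begin{equation}\label{sigma-exact}
\sigma_p(n)=\Big(\frac p{p-1}\Big)^m
\bigg(1-\frac{m+c_p\leg np}{p-\chi_4(p)}\bigg),
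\end{equation}
and the lemma follows.
\end{proof}

\begin{lemma}\label{beta}
Let $\Psi$ have finite complexity. For $j\in\{0,1,2\}$,
\[
\beta_p^{(j)}:=\E_{n\in(\Z/p'\Z)^d}\prod_{i=1}^t
\Lambda_p(\psi_i(n))\,\sigma_p(\psi_i(n))^j=1+O(p^{-2}).
\]
\end{lemma}
\begin{proof}
We may assume that $p$ is large, so that the residues $\psi_i(n)$ are
uniformly distributed and pairwise independent. Write
$\Lambda_p\sigma_p^j=1+g$. Then $g(0)=-1$, and
$g(n)=\frac1p-\frac{jc_p}p\leg np+O(p^{-2})$ for $n\neq0$. Thus
$\E g\ll p^{-2}$, $\E|g|\ll p^{-1}$ and $g\ll1$. When the product is
expanded, every term containing one or more factors $g$ therefore has mean
$O(p^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} from the Main Theorem]
For $(\ell_1,\ell_2)=(x,y)$ we have $\sigma_2(n)>0$ exactly when
$n\equiv5\Mod8$. All odd primes are good and $c_p=2$. By
\eqref{sigma-exact}, the supports of $\sigma_3$ and $\sigma_5$ are the
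classes $2\Mod3$ and $\pm2\Mod5$, while for $p\geq7$ the support of
$\sigma_p$ consists of all reduced classes. Adding three elements of each
support gives the conditions $N\equiv7\Mod8$, $3\mid N$ and $5\nmid N$,
and no others. For fixed $p$ the factor $\beta_p$ takes finitely many
values as $N$ varies, so (1) follows from Lemma \ref{beta}. In (2), every
$\beta_p$ is positive, as one sees by taking $h\equiv0\Mod{p'}$.
\end{proof}

\section{Some sieve lemmas}

This section collects the sieve estimates that will be used later. Two
sifting levels occur, namely
\[
w_0:=(\log N)^{1/2},\qquad z:=\exp\big(\exp(\sqrt{\log\log N})\big).
\]
We also use some facts about lattice points from \cite[Appendix A]{GT}.
Let $\Omega\subseteq[-X,X]^k$ be convex and let $1\leq q\leq X$. Then
$O(qX^{k-1})$ lattice points lie within distance $q$ of $\partial\Omega$.
Hence the sum over $\Omega\cap\Z^k$ of a $1$-bounded function of period
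$q$ is $\vol(\Omega)$ times its mean, up to an error $O(qX^{k-1})$.

\begin{lemma}[Sifted sets]\label{sieve}
Fix $k$ and $\kappa$, and let $w\geq3$. For each $p<w$ let
$Z_p\subseteq\Z^k$ be a union of classes modulo $p$, of density
$\delta_p\leq\kappa/p$. Let $S$ be the complement of $\bigcup_pZ_p$. For
squarefree $e$ composed of primes below $w$, put
$Z_e=\bigcap_{p\mid e}Z_p$.
\begin{enumerate}
\item With $j=\lceil\log w\rceil$ we have
\[
\Big|1_S-\sum_{\omega(e)<j}\mu(e)1_{Z_e}\Big|\leq\sum_{\omega(e)=j}1_{Z_e}.
\]
Every $e$ here is at most $w^j$, and the right side has mean $O(1/w)$.
\item If $B$ is a box with all sides at least $w^{C}$, where
$C=C(k,\kappa)$, then $|S\cap B|\asymp\vol(B)\prod_{p<w}(1-\delta_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality in (1) is Bonferroni's, and the mean in question is at most
$(\sum_p\delta_p)^j/j!\ll1/w$. Part (2) is trivial if some $\delta_p=1$.
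Otherwise it is the fundamental lemma of the sieve
\cite[Chapter 6]{Opera}.
\end{proof}

\begin{lemma}[Upper bound along a system]\label{upper}
Let $\Psi$ have finite complexity and let $W_0=4\prod_{p<w_0}p$. Let
$\mathcal R$ be the set of integers with no prime factor below $N^{1/3}$.
If $\phi\geq0$ is a function on $\Z^d$ of period $W_0$, then
\[
\frac{(\log N)^t}{N^d}\sum_{n\in[\pm LN]^d}\phi(n)
\prod_{i}1_{\mathcal R}(\psi_i(n))
\ll\E_{a\in(\Z/W_0\Z)^d}\,\phi(a)\prod_i\Lambda_{<w_0}(\psi_i(a)).
\]
\end{lemma}
\begin{proof}
Note that $W_0=N^{o(1)}$, and write $n=W_0n'+a$. Only classes $a$ with all
$\psi_i(a)$ coprime to $W_0$ contribute. For these we have
$\Lambda_{<w_0}(\psi_i(a))\asymp\log w_0$. Sift $n'$ by the primes
$w_0\leq p<N^c$, where $c$ is small. Since $\delta_p=t/p+O(p^{-2})$, Lemma
\ref{sieve}(2) leaves $O((N/W_0)^d(\log w_0/\log N)^t)$ points.
\end{proof}

\begin{lemma}[Truncation of $\sigma_{<z}$]\label{trunc}
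Let $A>0$. With $O_A(N(\log N)^{-A})$ exceptions, the integers $n\leq N$
with no prime factor below $z$ satisfy
$\sigma_{<z}(n)=(1+O(w_0^{-1/4}))\sigma_{<w_0}(n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{sigma}, for such $n$ we have
\[
\prod_{w_0\leq p<z}\sigma_p(n)=\exp\big(-S(n)+O(1/w_0)\big),\qquad
S(n)=\sum_{w_0\leq p<z}\frac{c_p}p\leg np.
\]
Fix $k$ and expand $S^{2k}$. A term in which some prime occurs an odd
number of times involves a non-principal character of modulus at most
$z^{2k}$. Consequently
\[
\E_{n\leq N}S(n)^{2k}\ll_k\Big(\sum_{p\geq w_0}p^{-2}\Big)^k
+\frac{z^{4k}}N\ll_k w_0^{-k}.
\]
So $|S(n)|\leq w_0^{-1/4}$ outside a set of size $O_k(Nw_0^{-k/2})$. Take
$k\geq4A$.
\end{proof}

\section{A majorant for $\varrho$}\label{sec-maj}

Fix $0<\eps<1/20$ and put $Y=N^{1/2-2\eps}$. In Sections
\ref{sec-maj}--\ref{sec-W}, $N$ is large in terms of $\eps$, and implied
constants do not depend on $\eps$ unless this is indicated.

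Let $\cA$ be the set of $1<n\leq N$ with no prime factor below $Y$. As
$Y>N^{1/3}$, it consists of a set $\cA_1$ of primes and a set $\cA_2$ of
products of two primes. Let
$r_Q(n)=\frac14\#\{(x,y)\in\Z^2:Q(x,y)=n\}$. Then $r_Q\leq2$ on $\cA$, and
$r_Q(n)=1_{n\equiv1\Mod4}$ on $\cA_1$.

\begin{definition}[The majorant and its models]
We set
\[
\nu:=(\log N)1_{\cA}R,\qquad
\nu':=(\log N)1_{\cA}r_Q\sigma_{<z},\qquad
\nu'':=(\log N)1_{\cA}r_Q\sigma_{<w_0}.
\]
\end{definition}

All three functions are $O((\log N)^{m+1})$, and $\varrho\leq\nu$ on
$[Y,N]$. For $f$ supported on an interval of length $O(X)$ we normalise
the Gowers norms by
\[
\|f\|_{U^k[X]}^{2^k}:=X^{-k-1}\sum_{x\in\Z,\,h\in\Z^k}\;
\prod_{\omega\in\{0,1\}^k}\cC^{|\omega|}f(x+\omega\cdot h).
\]
The central property of $\nu$ is the following. Its proof occupies
Sections \ref{sec-inv}--\ref{sec-rot}.

\begin{proposition}\label{key}
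For all $k\geq2$ and $A>0$ we have
$\|\nu-\nu'\|_{U^k[N]}\ll_{k,A,\eps}(\log N)^{-A}$.
\end{proposition}

We also need to know that little mass was added in passing to $\nu$.

\begin{lemma}[Contribution from $\cA_2$]\label{mass}
We have $\sum_{n\in\cA_2}\nu(n)\ll\eps N$ and
$\sum_{n\in\cA_2}\nu''(n)\ll\eps^{1/2}N$.
\end{lemma}

From now on we identify $(x,y)$ with $\xi=x+2iy$, so that
$Q(x,y)=|\xi|^2$. Each $\ell_j$ thereby becomes an $\R$-linear form on
$\C$, and $2\ell_j$ takes integer values on $\Z[i]$.

\begin{proof}
We have $|\cA_2|\ll\sum_{Y\leq p\leq\sqrt N}N/(p\log N)\ll\eps N/\log N$.
Lemmas \ref{upper} and \ref{beta}, with $d=t=1$, give
$\sum_{n\in\cA}\sigma_{<w_0}(n)^2\ll N/\log N$. The second bound now
follows from the Cauchy--Schwarz inequality.

For the first bound we count the $\xi$ with $|\xi|^2\in\cA_2$ and all
$|\ell_j(\xi)|$ prime. Discard the $O(N^{3/4})$ points for which $|\xi|^2$
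is the square of a prime or some $|\ell_j(\xi)|\leq N^{1/4}$. Every other
point is a product $\alpha\gamma$ in $\Z[i]$, where $|\alpha|^2$ and
$|\gamma|^2$ are primes and $Y\leq|\alpha|^2<|\gamma|^2$.

Restrict $|\alpha|^2$ to one of $O(\eps\log N)$ dyadic ranges. Then
$(\alpha,\gamma)$ lies in a box in $\Z^4$ of volume $O(N)$ with sides at
least $N^{1/6}$. No prime $p<N^{1/4}$ divides
$|\alpha\gamma|^2\prod_j\ell_j(\alpha\gamma)$. For good $p$ the proportion
of classes with this property is
\[
\Big(1-\frac1p\Big)^2\Big(1-\frac{\chi_4(p)}p\Big)^2
\Big(1-\frac m{p-\chi_4(p)}\Big),
\]
because a product of two independent uniform units of $\Z[i]/p\Z[i]$ is a
uniform unit. By Lemma \ref{sieve}(2), each box contains
$O(N(\log N)^{-m-2})$ such pairs. Each pair has weight
$O((\log N)^{m+1})$, and the bound follows.
\end{proof}

\section{The linear forms condition}

We now deduce from Proposition \ref{key} that the linear correlations of
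$\nu$ are bounded. In this section $\Psi$ has finite complexity,
$K\subseteq[-LN,LN]^d$ is convex, and the constant terms of $\Psi$ are
arbitrary. For functions supported on $[N]$ put
\[
T(f_1,\dots,f_t):=N^{-d}\sum_{n\in K\cap\Z^d}\prod_if_i(\psi_i(n)),
\qquad T(f):=T(f,\dots,f).
\]

We begin with some facts about box norms, which will be needed again in
Section \ref{sec-II}. For finite multisets $E_1,\dots,E_r$ of integers and
finitely supported $f:\Z\to\C$, define
\[
\square_x(f):=\E_{h_j^0,h_j^1\in E_j}\prod_{\omega\in\{0,1\}^r}
\cC^{|\omega|}f\Big(x+\sum_jh_j^{\omega_j}\Big),\qquad
\|f\|_{E_1,\dots,E_r}^{2^r}:=\sum_{x\in\Z}\square_x(f).
\]
Suppose that each $b_j(h)$ is $1$-bounded and independent of $h_j$. Then
$r$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{boxCS}
\Big|\E_{h_j\in E_j}f(x+h_1+\dots+h_r)\prod_jb_j(h)\Big|^{2^r}
\leq\square_x(f).
\end{equation}
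The \emph{collision probability} of a multiset is the probability that two
independent random elements of it are equal as integers.

\begin{lemma}\label{collide}
Let $f$ be $1$-bounded and supported on an interval of length $O(X)$. If
every $E_j$ has collision probability at most $\lambda/X$, then
\[
\|f\|_{E_1,\dots,E_r}^{2^r}\ll_r\lambda^rX\|f\|_{U^{r+1}[X]}^{2^r}.
\]
\end{lemma}
\begin{proof}
For $u\in\Z^r$ let
$F(u)=\sum_x\prod_\omega\cC^{|\omega|}f(x+\omega\cdot u)$. The difference
$h_j^1-h_j^0$ takes any given value with probability at most $\lambda/X$.
Hence the left side is at most $(\lambda/X)^r\sum_u|F(u)|$. The function
$F$ is supported on $O(X^r)$ points and satisfies
$\sum_u|F(u)|^2=X^{r+2}\|f\|_{U^{r+1}[X]}^{2^{r+1}}$. Apply
Cauchy--Schwarz.
\end{proof}

\begin{lemma}[Generalised von Neumann inequality]\label{vN}
If the $f_i$ are $1$-bounded, then
$T(f_1,\dots,f_t)\ll\min_i\|f_i\|_{U^{t+1}[N]}^{1/2}+N^{-1/2}$.
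\end{lemma}
\begin{proof}
Let $\delta=|T(f_1,\dots,f_t)|\geq N^{-1/2}$. Choose bounded
$v_1,\dots,v_t\in\Z^d$ with $\dot\psi_1(v_j)\neq0$ for all $j$, and with
$\dot\psi_j(v_j)=0$ for $j\geq2$. Let $H=c\delta N$ with $c$ small. In the
summand, replace $n$ by $n+\sum_jh_jv_j$ and average over
$h\in[\pm H]^t$. This alters $T$ by at most $\delta/2$.

By \eqref{boxCS} and H\"older's inequality,
$\delta^{2^t}N\ll\|f_1\|_{E_1,\dots,E_t}^{2^t}$, where
$E_j=\dot\psi_1(v_j)\cdot[\pm H]$. Lemma \ref{collide}, with
$\lambda\ll1/\delta$, gives $\delta^2\ll\|f_1\|_{U^{t+1}[N]}$. The other
indices are treated in the same way.
\end{proof}

\begin{proposition}[Linear forms estimate]\label{lf}
We have $T(\nu)=T(\nu'')+o(1)$ and $T(\nu'')\ll1$.
\end{proposition}
\begin{proof}
Lemmas \ref{upper} and \ref{beta} give
$T(\nu'')\ll\prod_{p<w_0}\beta_p\ll1$. All our functions are bounded by a
fixed power of $\log N$. Hence Lemma \ref{trunc}, with $A$ large, gives
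$T(\nu')=T(\nu'')+o(1)$. For the same reason, Lemma \ref{vN} and
Proposition \ref{key} allow us to replace $\nu'$ by $\nu$, one factor at a
time.
\end{proof}

\begin{corollary}\label{stable}
Let $g\in\{\nu,\nu''\}$. If $0\leq f\leq g$ and
$\sum_x(g-f)(x)\leq\eta N$, then $0\leq T(g)-T(f)\ll\eta^{1/2}$.
\end{corollary}
\begin{proof}
By telescoping and symmetry, it suffices to bound
\[
T(g-f,g,\dots,g)=N^{-d}\sum_x(g-f)(x)F(x),\qquad
F(x)=\sum_{\substack{n\in K\cap\Z^d\\\psi_1(n)=x}}\prod_{i\geq2}g(\psi_i(n)).
\]
This is at most $N^{-d}(\eta N)^{1/2}(\sum_xg(x)F(x)^2)^{1/2}$. The last
sum is a correlation of $g$ along the forms
\[
\psi_1(n),\qquad\psi_i(n),\qquad\psi_i(n+v)\qquad(2\leq i\leq t),
\]
where $v\in\ker\dot\psi_1\cong\Z^{d-1}$. No $\dot\psi_i$ with $i\geq2$
vanishes on $\ker\dot\psi_1$, so this system has finite complexity. By
Proposition \ref{lf} the sum is $O(N^{2d-1})$.
\end{proof}

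\section{$W$-trick}\label{sec-W}

It remains to reduce the model to a function of fixed period and to split
into residue classes. We use the theorem of Green, Tao and Ziegler
\cite{GT,GTmob,GTZ} in the following form. If $\Psi$ has finite complexity
and linear coefficients bounded by $L$, and $K\subseteq[-N,N]^d$ is convex
with $\Psi(K)\subseteq[1,LN]^t$, then
\begin{equation}\label{gtz}
\sum_{n\in K\cap\Z^d}\prod_i\Lambda'(\psi_i(n))
=\vol(K)\prod_p\beta_p^{(0)}+o(N^d).
\end{equation}

\begin{proof}[Proof of the Main Theorem from Proposition \ref{key}]
If $A$ is large, the points with some $\psi_i(n)\leq N(\log N)^{-A}$
contribute $o(1)$ to each of the averages below. We may therefore
interchange the weights $\Lambda'1_{[N]}$ and $(\log N)1_{\cA_1}$ at the
cost of a factor $1+o(1)$ and an error $o(1)$. In particular,
$T(\varrho1_{[N]})=T(\nu1_{\cA_1})+o(1)$.

For $w\geq3$ put $f_w=(\log N)1_{\cA_1}\sigma_{<w}$. Since $\sigma_2$ is
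supported on $1\Mod4$, we have $f_{w_0}=\nu''1_{\cA_1}$. Lemma \ref{mass},
Proposition \ref{lf} and Corollary \ref{stable} now give
\begin{equation}\label{W1}
T(\varrho1_{[N]})=T(\nu)+O(\eps^{1/2})=T(\nu'')+O(\eps^{1/2})
=T(f_{w_0})+O(\eps^{1/4}).
\end{equation}

Next fix $w$. For $a\in(\Z/W_0\Z)^d$ set
\[
V(a)=\prod_{w\leq p<w_0}\prod_i\Lambda_p(\psi_i(a)),\qquad
Z(a)=\prod_{w\leq p<w_0}\prod_i\sigma_p(\psi_i(a)).
\]
By Lemma \ref{beta} we have $\E\,VZ^j=1+O(1/w)$ for $j=0,1,2$, and so
$\E\,V(Z-1)^2\ll1/w$. Lemma \ref{upper}, the Chinese remainder theorem and
Cauchy--Schwarz yield
\begin{equation}\label{W2}
T(f_{w_0})-T(f_w)\ll\Big(\prod_{p<w}\beta_p\Big)\E\,V|Z-1|\ll w^{-1/2}.
\end{equation}

Finally, $\sigma_{<w}$ has the fixed period $W=4\prod_{p<w}p$. Apply
\eqref{gtz} to each system $n\mapsto\Psi(Wn+a)$ with $a\in[W]^d$. Its
local factor is $\prod_i\Lambda_p(\psi_i(a))$ for $p<w$, and it is
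$\beta_p^{(0)}$ for $p\geq w$. Summing over $a$ with the weights
$\prod_i\sigma_{<w}(\psi_i(a))$, we get
\[
T(f_w)=\frac{\vol(K)}{N^d}\prod_{p<w}\beta_p\prod_{p\geq w}\beta_p^{(0)}+o(1)
=\frac{\vol(K)}{N^d}\prod_p\beta_p+O(1/w)+o(1).
\]
Combine this with \eqref{W1} and \eqref{W2}. Let $N\to\infty$, and then
let $w\to\infty$ and $\eps\to0$.
\end{proof}

\section{Application of the inverse theorem}\label{sec-inv}

This section reduces Proposition \ref{key} to two non-correlation
estimates. Implied constants may from now on depend on $\eps$.

\stsubsection{Nilsequences}
We follow the conventions of \cite{LSS} for filtered nilmanifolds. A
\emph{nilsequence of type $(s,\Delta,V)$} on $\Z$ or $\Z^2$ is a function
$\Phi(n)=F(g(n)\Gamma)$ with the following properties. The nilmanifold
$G/\Gamma$ has degree at most $s$, dimension at most $\Delta$ and
complexity at most $V$. The sequence $g$ is polynomial. The function $F$
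is $1$-bounded and has Lipschitz norm at most $V$. We always take $s\geq1$
and $\Delta,V\geq2$.

\begin{proposition}[Leng--Sah--Sawhney; main theorem and Appendix B of
\cite{LSS}]\label{inverse}
Let $0<\delta<1/10$, and let $f:[X]\to\C$ be $1$-bounded.
\begin{enumerate}
\item If $\|f\|_{U^{s+1}[X]}\geq\delta$, then
$|\E_{n\in[X]}f(n)\Phi(n)|\geq1/V$ for some $\Phi$ of type $(s,\Delta,V)$
with $\Delta,\log V\leq(\log1/\delta)^{O_s(1)}$.
\item If $|\E_{n\in[X]}f(n)\Phi(n)|\geq\delta$ for some $\Phi$ of type
$(s,\Delta,V)$, then
$\|f\|_{U^{s+1}[X]}\geq(\delta/V)^{\Delta^{O_s(1)}}$.
\end{enumerate}
\end{proposition}

Put $\cL=\log\log N$. Let $\cN(s,C)$ be the class of nilsequences of type
$(s,\cL^C,\exp(\cL^C))$. We regard $s$ and $C$ as fixed and allow
constants to depend on them. If $C$ may be enlarged, these classes are
closed under conjugation, under products of two elements and under
multiplication by additive characters. If $\Phi\in\cN(s,C)$ and $P$ is an
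integer polynomial of degree at most two in one or two variables, then
$\Phi\circ P\in\cN(2s,C)$. To see this, use the filtration
$(G_{\lceil i/2\rceil})_i$. Composing a nilsequence with a binary
quadratic form is also the starting point of the corresponding analysis
in \cite{Mat}.

We call a quantity \emph{moderate} if it is at most $\exp(\cL^{O(1)})$,
and \emph{negligible} if it is $O_A(\exp(-\cL^A))$ for every $A$. Our
choice of $z$ makes $z^{-c}$ negligible for each $c>0$, while
$\log z=(\log N)^{o(1)}$.

\stsubsection{A model for the primes}
Choose an integer $X\asymp\sqrt N$ such that $|\ell_j(\xi)|\leq X$ for all
$j$ whenever $|\xi|^2\leq N$. Put $u=\exp((\log X)^{1/10})$. For a small
absolute constant $c_0$, at most one primitive real character $\chi_*$ of
conductor $q_*\leq u$ has an $L$-function with a real zero
$\beta_*>1-c_0/\log u$. If it exists, Siegel's theorem gives
\begin{equation}\label{siegel}
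q_*\gg_A(\log N)^A\qquad\text{for every }A.
\end{equation}
If it does not exist, all terms involving it are to be omitted.

\begin{proposition}[Leng {\cite[\S5]{Leng}}]\label{leng}
Let $\Lambda_{\mathrm S}(n)=\Lambda_{<u}(n)(1-\chi_*(n)n^{\beta_*-1})$.
For each $k\geq2$ there is $c_k>0$ such that the von Mangoldt function
satisfies
\[
\|(\Lambda-\Lambda_{\mathrm S})1_{[X]}\|_{U^k[X]}
\ll_k\exp(-(\log X)^{c_k}).
\]
\end{proposition}

We need a model of lower level. If $q_*<z$, let
$\Lambda^\sharp(n)=\Lambda_{<z}(n)(1-\chi_*(|n|)|n|^{\beta_*-1})$, with
$\Lambda^\sharp(0)=0$. Otherwise let $\Lambda^\sharp=\Lambda_{<z}$. The
proof of the next lemma follows computations of Tao and Ter\"av\"ainen
\cite{TT}.

\begin{lemma}\label{model}
For each $k\geq2$, the norm
$\|(\Lambda'-\Lambda^\sharp)1_{[\pm X]}\|_{U^k[X]}$ is negligible.
\end{lemma}
\begin{proof}
Both functions are even, and proper prime powers contribute $O(X^{-c})$.
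By Proposition \ref{leng}, it is enough to treat
$(\Lambda_{\mathrm S}-\Lambda^\sharp)1_{[X]}$. On $[X]$ the function
$n^{\beta_*-1}$ is a convex combination of the indicators $1_{[X']}$ with
$X'\leq X$. Thus we must bound $\|\theta1_{[X']}\|_{U^k[X]}$ in two cases:
\begin{itemize}
\item[(a)] $\theta=(\Lambda_{<u}-\Lambda_{<z})\chi$, where $\chi=1$, or
$\chi=\chi_*$ and $q_*<z$;
\item[(b)] $\theta=\Lambda_{<u}\chi_*$ and $q_*\geq z$.
\end{itemize}

Let $\mathfrak m$ be the mean of $\prod_\omega\theta(n+\omega\cdot h)$
over a full period. This product is a sum of $O(1)$ terms. Each is the
indicator of a sifted set of level at most $u$, times a function of period
at most $u$ and of size $O((\log u)^{2^k})$. Apply Lemma \ref{sieve}(1)
and count lattice points. Since all periods that occur are $X^{o(1)}$, we
obtain
\[
\|\theta1_{[X']}\|_{U^k[X]}^{2^k}\ll|\mathfrak m|+u^{-1/2}.
\]

In case (a), the Chinese remainder theorem and Lemma \ref{beta} with $j=0$
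give
\[
|\mathfrak m|\ll(\log z)^{2^k}\Big|\sum_{S\subseteq\{0,1\}^k}(-1)^{|S|}
\prod_{z\leq p<u}\E_{n,h}\prod_{\omega\in S}\Lambda_p(n+\omega\cdot h)\Big|
\ll\frac{(\log z)^{2^k}}z.
\]
In case (b), let $p\mid q_*$ be odd. The $\omega\cdot h$ are distinct
modulo $p$ for all but a proportion $O(1/p)$ of the $h$. Weil's bound in
the variable $n$ therefore shows that
$\E_{n,h}\prod_\omega\leg{n+\omega\cdot h}p\ll p^{-1/2}$. Now $q_*$ is an
odd squarefree number times a divisor of $8$. Hence
$\mathfrak m\ll(\log u)^{2^k}q_*^{-1/3}$, which is negligible.
\end{proof}

\stsubsection{Reduction to two non-correlation estimates}
Let $R^\sharp$ be defined like $R$, with $\Lambda^\sharp$ in place of
$\Lambda'$.

\begin{proposition}\label{ncA}
Uniformly for $\Phi\in\cN(s,C)$, the average
$\frac1N\sum_{n\in\cA}(R-R^\sharp)(n)\Phi(n)$ is negligible.
\end{proposition}

\begin{proposition}\label{ncB}
There is a function $R^\flat$ on $\cA$ with the following properties.
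\begin{enumerate}
\item For every $A$ we have
$R^\flat=r_Q\sigma_{<z}+O_A((\log N)^{-A})$ pointwise.
\item Uniformly for $\Phi\in\cN(s,C)$, the average
$\frac1N\sum_{n\in\cA}(R^\sharp-R^\flat)(n)\Phi(n)$ is negligible.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key} from Propositions \ref{ncA}
and \ref{ncB}]
The function $f=(\log N)^{-m-1}1_{\cA}(R-R^\flat)$ is $1$-bounded. Suppose
that $\|f\|_{U^k[N]}\geq(\log N)^{-A}$. By Proposition \ref{inverse}(1),
$f$ then has correlation at least $\exp(-\cL^C)$ with an element of
$\cN(k-1,C)$, where $C=C(k,A)$. For large $N$ this contradicts the two
non-correlation estimates. As $A$ is arbitrary, Proposition \ref{ncB}(1)
completes the proof.
\end{proof}

\section{Non-correlation with nilsequences: Type I and Type II sums}
\label{sec-II}

In this section we prove Proposition \ref{ncA}. The idea of controlling
bilinear sums over $\Z[i]$ by means of concatenation is due to Green and
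Sawhney \cite{GS}. So is the separate treatment of balanced products of
two primes, in which they follow \cite{DFI}. Our sums contain a
nilsequence as an additional factor. On the other hand, we need only a
range that stops a fixed power short of $N^{1/2}$, and this permits a
short argument.

\begin{proposition}[Kravitz--Kuca--Leng {\cite[Corollary 2.1]{KKL}}]
\label{kkl}
Let $r\geq1$ and let $l$ be a power of $2$. There is $l'=O_{r,l}(1)$ with
$l'\geq l$ for which the following holds. Let $f$ be $1$-bounded and
supported on $[\pm X]$. Let $I$ be a finite set. For $j\in[r]$ and
$\iota\in I$, let $E_j(\iota)$ be a symmetric set of integers of absolute
value $O(X)$. If
\[
\E_{\iota\in I}\|f\|^{2^r}_{E_1(\iota),\dots,E_r(\iota)}\geq\delta X,
\]
then
\[
\E_{\iota_1,\dots,\iota_{l'}\in I}\|f\|^{2^{r'}}_{(E_{j,J})}
\gg\delta^{O_{r,l}(1)}X.
\]
Here $r'=r\binom{l'}l$, and the box norm is taken along the multisets
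$E_{j,J}=\sum_{a\in J}E_j(\iota_a)$ with $j\in[r]$, $J\subseteq[l']$ and
$|J|=l$.
\end{proposition}

\begin{proposition}[Twisted Type I and Type II estimate]\label{bilinear}
Let $f_1,\dots,f_m$ be $1$-bounded and supported on $[\pm X]$. For
$\xi\in\Z[i]$ put $G(\xi)=\prod_jf_j(\ell_j(\xi))$ if $\Im\xi$ is even,
and $G(\xi)=0$ otherwise. Let $a,b:\Z[i]\to\C$ be $1$-bounded, let
$\Phi\in\cN(s,C)$, and let $1\leq D\leq N^{1/2-\eps}$. Assume that
$b\equiv1$ (Type I) or that $D\geq N^\eps$ (Type II). Suppose that
\[
\Big|\sum_{D\leq|\alpha|^2<2D}\;\sum_{|\alpha\gamma|^2\leq N}
a(\alpha)b(\gamma)G(\alpha\gamma)\Phi(|\alpha\gamma|^2)\Big|\geq\delta N,
\]
where $1/\delta$ is moderate. Then $1/\|f_1\|_{U^k[X]}$ is moderate for
some $k=O_{s,m,\eps}(1)$.
\end{proposition}

\begin{proof}
We may assume that $\delta\leq1/\log N$. Below,
$\delta_1,\delta_2,\delta_3\in(0,1)$ have moderate reciprocals. Put
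$B=(N/D)^{1/2}$. Fix non-zero $\kappa_0,\dots,\kappa_m\in2\Z[i]$ with
$\ell_1(\kappa_0)\neq0$ and with $\ell_j(\kappa_j)=0$ for $j\geq1$.

We first bring both cases into a common shape. In the Type I case, let
$\iota=\alpha$ and put
\[
\phi(\gamma)=G(\alpha\gamma),\qquad\Theta(\gamma)=\Phi(|\alpha\gamma|^2).
\]
Let $\Omega$ be the disc $|\alpha\gamma|^2\leq N$, and let $\mathcal V$ be
the list of vectors $\bar\alpha\kappa_j$ with $2\leq j\leq m$.

In the Type II case, apply Cauchy--Schwarz in $\gamma$. Let
$\iota=(\alpha,\alpha')$ be the resulting pair, and put
\[
\phi(\gamma)=G(\alpha\gamma)\overline{G(\alpha'\gamma)},\qquad
\Theta(\gamma)=\Phi(|\alpha\gamma|^2)\overline{\Phi(|\alpha'\gamma|^2)}.
\]
Let $\Omega$ be the disc on which
$|\alpha\gamma|^2,|\alpha'\gamma|^2\leq N$. Let $\mathcal V$ be the
previous list together with the vectors $\bar\alpha'\kappa_j$,
$1\leq j\leq m$.

In both cases, each factor of $\phi$ other than
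$f_1(\ell_1(\alpha\gamma))$ is invariant under translation by some vector
of $\mathcal V$. The parity conditions are invariant under all of
$2\Z[i]$.

Put $r_0=2s+1$. Let $v_1,\dots,v_r$ consist of $r_0$ copies of
$\bar\alpha\kappa_0$ followed by the list $\mathcal V$, and set
\[
q_j(\iota)=\ell_1(\alpha v_j)\in\Z.
\]
Each $q_j$ is $O(D)$. It is either a fixed non-zero multiple of
$|\alpha|^2$, or of the form $\ell_1(\alpha\bar\alpha'\kappa)$ with
$\kappa\neq0$ fixed. A form of the second kind vanishes for a proportion
$O(D^{-1/2})=O(N^{-\eps/2})$ of all pairs. Let $I$ be the set of $\iota$
for which no $q_j(\iota)$ vanishes.

The proportion of $\alpha$ with $\gcd(\Re\alpha,\Im\alpha)>\delta^{-3}$ is
$O(\delta^3)$. So the hypothesis shows that a proportion $\gg\delta^2$ of
the $\iota\in I$ satisfy
\begin{equation}\label{popular}
\Big|\sum_{\gamma\in\Omega}\phi(\gamma)\Theta(\gamma)\Big|\gg\delta^2B^2,
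\qquad\gcd(\Re\alpha,\Im\alpha)\leq\delta^{-3}.
\end{equation}

\begin{claim}\label{claim1}
There is an integer $H'\ll X/D$, with $X/(DH')$ moderate, such that the
sets $E_j(\iota)=q_j(\iota)\cdot[\pm H']$ satisfy
\[
\E_{\iota\in I}\|f_1\|^{2^r}_{E_1(\iota),\dots,E_r(\iota)}\geq\delta_2X.
\]
\end{claim}
\begin{proof}
Fix $\iota$ satisfying \eqref{popular}, and let
$H=\lfloor c\delta^2B/\sqrt D\rfloor$ with $c$ small. Note that
$B/\sqrt D=\sqrt N/D\geq N^\eps$. Translating $\Omega$ by $nv_1$, where
$n\in[H]$, affects $O(c\delta^2B^2)$ lattice points. Hence
\[
\sum_{\gamma\in\Omega}
\big|\E_{n\in[H]}\phi(\gamma+nv_1)\Theta(\gamma+nv_1)\big|\gg\delta^2B^2.
\]
For each $\gamma$, the sequence $n\mapsto\Theta(\gamma+nv_1)$ lies in
$\cN(2s,C')$ for a fixed $C'$. Proposition \ref{inverse}(2) therefore
gives
\begin{equation}\label{cube}
\sum_{\gamma\in\Omega}\;\sum_{(n,\mathbf k)\in\mathcal K}\;
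\prod_{\omega\in\{0,1\}^{r_0}}\cC^{|\omega|}
\phi\big(\gamma+(n+\omega\cdot\mathbf k)v_1\big)\geq\delta_1B^2H^{r_0+1},
\end{equation}
with $\delta_1$ independent of $\iota$. Here $\mathcal K$ is the set of
$(n,\mathbf k)\in\Z\times\Z^{r_0}$ for which every
$n+\omega\cdot\mathbf k$ lies in $[H]$.

Let $H'=\lfloor c\delta_1H\rfloor$. For $h\in[\pm H']^r$, make the
substitution
\[
\gamma\mapsto\gamma+\sum_{j>r_0}h_jv_j,\qquad
n\mapsto n+\sum_{j\leq r_0}h_j,\qquad
\mathbf k\mapsto\mathbf k-(h_1,\dots,h_{r_0})
\]
in the summand of \eqref{cube}. By convexity the sum changes by
$O(B^2H^{r_0}H')$. So half of the lower bound remains after we average
over $h$.

The new factor with index $\omega$ does not depend on $h_j$ if
$\omega_j=1$. The factor with $\omega=0$ is
$\phi(\gamma+nv_1+\sum_{j\leq r}h_jv_j)$. When the parity conditions hold,
it equals
\[
f_1\Big(x+\sum_{j\leq r}h_jq_j\Big),\qquad x=\ell_1(\alpha\gamma)+nq_1,
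\]
times $1$-bounded factors, each of which is independent of some $h_j$. By
\eqref{boxCS} and H\"older's inequality, the sum of $\square_x(f_1)$ over
these triples $(\gamma,n,\mathbf k)$ is
$\gg\delta_1^{2^r}B^2H^{r_0+1}$.

It remains to see how often each $x$ occurs. The coefficient vector of
$\gamma\mapsto2\ell_1(\alpha\gamma)$ is the image of
$(\Re\alpha,\Im\alpha)$ under a fixed non-singular integer matrix. It thus
has length $\asymp\sqrt D$ and greatest common divisor $O(\delta^{-3})$.
For given $n$ and $x$, the number of admissible $\gamma\in\Omega$ is
therefore $O(\delta^{-3}B/\sqrt D)=O(\delta^{-3}B^2/X)$. It follows that
$\sum_x\square_x(f_1)\gg\delta^3\delta_1^{2^r}X$. Averaging over $\iota$
proves the claim.
\end{proof}

Note that $H'\geq N^{\eps/2}$. Let $l$ be the least power of $2$ with
$l\geq1/\eps$.

\begin{claim}\label{claim2}
Let $\iota_1,\dots,\iota_l\in I$ be independent and uniform. For each $j$,
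the expected collision probability of $\sum_{a\leq l}E_j(\iota_a)$ is
$O((\log N)^{O(1)}/(DH'))$.
\end{claim}
\begin{proof}
Let $P(n)=\PP(q_j(\iota)=n)$. We first check that
\begin{equation}\label{P4}
\sum_nP(n)^4\ll(\log N)^{O(1)}D^{-3}.
\end{equation}
If $q_j$ is a multiple of $|\alpha|^2$, this follows from
$P(n)\ll\tau(|n|)/D$. Otherwise, the equation $q_j=n$ confines
$\xi=\alpha\bar\alpha'$ to $O(D)$ points of a line in the disc
$|\xi|\leq2D$. Each $\xi$ comes from $O(\tau(|\xi|^2)^2)$ pairs. By
H\"older's inequality,
$\sum_nP(n)^4\ll D^{-5}\sum_{0<|\xi|\leq2D}\tau(|\xi|^2)^8$, which gives
\eqref{P4}.

We must bound the probability that $\sum_aq_j(\iota_a)k_a=0$. Here the
$k_a$ are independent differences of two random elements of $[\pm H']$.
They all vanish with probability at most
$(H')^{-l}\leq N^{-1/2}\ll1/(DH')$. In any other solution at least two of
them are non-zero, because $q_j\neq0$ on $I$.

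Condition on the variables with the remaining indices and apply
Cauchy--Schwarz. The probability of the second event is then
\begin{align*}
\ll\sum_{y\neq0}\PP\big(q_j(\iota_1)k_1=y\big)^2
&\ll\frac1{H'}\sum_{n,n'}P(n)P(n')\frac{\gcd(n,n')}{\max(|n|,|n'|)}\\
&\ll\frac{\log N}{H'}\sum_nP(n)^2\tau(|n|).
\end{align*}
The last step uses $2P(n)P(n')\leq P(n)^2+P(n')^2$. The claim now follows
from Cauchy--Schwarz and \eqref{P4}.
\end{proof}

By Claim \ref{claim1} and Proposition \ref{kkl}, the average of
$\|f_1\|^{2^{r'}}_{(E_{j,J})}$ is at least $\delta_3X$. Every term of this
average is $O(X)$. By Claim \ref{claim2} and Markov's inequality, there is
a moderate $\lambda$ such that all $E_{j,J}$ have collision probability at
most $\lambda/X$, except for a proportion $c\delta_3$ of the tuples. One
of the remaining tuples satisfies
$\|f_1\|^{2^{r'}}_{(E_{j,J})}\geq\delta_3X/2$. Lemma \ref{collide} now
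proves the proposition, with $k=r'+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ncA}]
Write $\prod_j\Lambda'(\ell_j)-\prod_j\Lambda^\sharp(\ell_j)$ as a
telescoping sum of $m$ products. Truncate each factor to $[\pm X]$ and
divide it by $\log N$. After renumbering the forms, each product is a
function $G$ as in Proposition \ref{bilinear}. By Lemma \ref{model}, every
Gowers norm of its first factor is negligible. Hence all of its Type I and
Type II sums are negligible multiples of $N$.

We pass from these sums to $\cA$ by the sieve of Vinogradov and Harman;
cf.\ \cite{Har}. List the prime ideals of $\Z[i]$ of norm below $Y$ as
$\fp_1,\dots,\fp_J$, and let $\mathfrak P$ be their product. Let $S(\xi)$
indicate that $\xi$ is coprime to $\mathfrak P$. For $0<|\xi|^2\leq N$ we
have $S(\xi)=1_{\cA}(|\xi|^2)$, unless $\xi$ is a unit or a multiple of a
rational prime $p\geq\sqrt Y$. There are only $O(N/\sqrt Y)$ such
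exceptions.

For an ideal $\fb$, let $j(\fb)$ be the largest index with
$\fp_j\mid\fb$, or $0$ if there is none. We start from
$S(\xi)=\sum_{\fd\mid(\xi,\mathfrak P)}\mu(\fd)$. If the norm $\Nm\fd$ is
at least $N^\eps$, multiply the prime factors of $\fd$ in order of
increasing index, and let $\fa$ be the first partial product of norm at
least $N^\eps$. The ideals $\fa$ obtained in this way form a set
$\mathcal B$ that does not depend on $\xi$. They satisfy
$N^\eps\leq\Nm\fa<N^\eps Y=N^{1/2-\eps}$.

Write $\fd=\fa\fc$ and $(\xi)=\fa\fb$. Then $\fc$ runs over the squarefree
divisors of $\fb$ composed of the $\fp_j$ with $j>j(\fa)$. Summing
$\mu(\fc)$ gives
\[
S(\xi)=\sum_{\substack{\fd\mid(\xi,\mathfrak P)\\\Nm\fd<N^\eps}}\mu(\fd)
+\sum_{\substack{\fa\fb=(\xi)\\\fa\in\mathcal B}}\mu(\fa)\,
1_{j(\fb)\leq j(\fa)}.
\]
The variables in the second sum are separated by the identity
\[
1_{j(\fb)\leq j(\fa)}=\int_0^1e(\theta j(\fa))\,e(-\theta j(\fb))
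\sum_{0\leq k\leq J}e(-\theta k)\,d\theta,
\]
whose kernel has $L^1$ norm $O(\log N)$. Choose a generator for each $\fd$
and each $\fa$, and divide the norms into dyadic ranges. The first sum
then produces $O(\log N)$ sums of Type I. The second produces an integral
of $O(\log N)$ sums of Type II. The proposition follows.
\end{proof}

\section{Non-correlation with nilsequences: averaging over rotations}
\label{sec-rot}

Our last task is to prove Proposition \ref{ncB}. If $h:\Z[i]\to\C$ is
periodic modulo a positive integer $q$, define its \emph{rotational
average}
\[
h^\circ(\xi):=\E_{\alpha\in(\Z[i]/q\Z[i])^\times}\,h(\xi\alpha/\bar\alpha).
\]
This does not depend on the choice of period. The operation is linear, it
preserves positivity and means, and it commutes with every dilation
$\xi\mapsto\gamma\xi$.

The next lemma says that a nilsequence in the norm does not distinguish
$h$ from $h^\circ$. As in K\'atai's proof of Daboussi's theorem
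\cite{Kat}, we replace a sum by an average of sums over multiples of
$\alpha$. A Gowers norm estimate takes the place of the Tur\'an--Kubilius
inequality and gives a much larger saving.

\begin{lemma}[Rotation lemma]\label{rot}
Let $N^{1/3}\leq M\leq N$, and let $\Omega$ be a convex subset of the disc
$|\xi|^2\leq M$. Let $h$ be $1$-bounded, of period
$q\leq\exp((\log N)^{1/4})$. Then, for $\Phi\in\cN(s,C)$,
\[
\sum_{\xi\in\Omega\cap\Z[i]}(h-h^\circ)(\xi)\Phi(|\xi|^2)\ll\eta M,
\qquad\eta:=\exp(-(\log N)^{1/3}).
\]
\end{lemma}
\begin{proof}
Put $k=2s+1$, $U=N^{2^{-k}/100}$ and $w=U^c$, where $c$ is small. Fix a
unit $\alpha_0$ modulo $q$. Let $\cS$ be the set of
$\alpha=a+bi\equiv\alpha_0\Mod q$ such that
\[
U<a\leq2U,\qquad|b|\leq\eta U,\qquad\gcd(a,b)=1,
\]
and $|\alpha|^2$ has no prime factor below $w$. Without the condition on
the greatest common divisor, Lemma \ref{sieve}(2) provides
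$\gg\eta U^2(q\log N)^{-2}$ such points. That condition removes only
$O(U^2/w)$ of them. Hence $|\cS|\geq\eta^2U^2$. Define
\[
\varpi(\xi):=\E_{\alpha\in\cS}\big(|\alpha|^21_{\alpha\mid\xi}-1\big).
\]
If $0<|\xi|^2\leq2N$, then $\xi$ has $O(1)$ prime factors of norm at least
$w$, and so it has $O(1)$ divisors in $\cS$. For such $\xi$ and every
prime $p$, it follows that
\begin{equation}\label{pointwise}
\begin{split}
\E_{\alpha\in\cS}\big(|\alpha|^21_{\alpha\mid\xi}+1\big)&\ll\eta^{-2},\\
\E_{\alpha\in\cS}\,1_{p\,\mid\,|\alpha|^2}
\big(|\alpha|^21_{\alpha\mid\xi}+1\big)
&\ll\eta^{-2}\big(1_{p\,\mid\,|\xi|^2}+p^{-1}\big).
\end{split}
\end{equation}

\begin{Claim}
There is $c'>0$ such that, for every integer $0<|y|\leq\sqrt M$ and every
interval $I\subseteq[\pm\sqrt M]$,
\[
\|1_I\,\varpi(\cdot+iy)\|_{U^k[\sqrt M]}\ll N^{-c'}.
\]
\end{Claim}
\begin{proof}
Write $\xi_\omega=x+\omega\cdot\mathbf h+iy$. The $2^k$-th power of the
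norm is an average, over tuples $(\alpha_\omega)$ from $\cS$, of the
normalised sums
\[
M^{-(k+1)/2}\sum_{x,\mathbf h}\prod_\omega1_I(x+\omega\cdot\mathbf h)
\big(|\alpha_\omega|^21_{\alpha_\omega\mid\xi_\omega}-1\big).
\]
For $\alpha\in\cS$ we have $\Z[i]/\alpha\Z[i]\cong\Z/|\alpha|^2\Z$. So
each bracket, as a function of $x$, has period $|\alpha_\omega|^2$ and
mean zero. If these periods are pairwise coprime, the product of the
brackets also has mean zero. Its sum over any interval is then
$O(\prod_\omega|\alpha_\omega|^4)=O(N^{1/25})$. As $\sqrt M\geq N^{1/6}$,
these tuples contribute $O(N^{-1/10})$.

For any other tuple, some prime $w\leq p\leq5U^2$ divides
$|\alpha_\omega|^2$ and $|\alpha_{\omega'}|^2$ with $\omega\neq\omega'$.
The residues of $x+\omega\cdot\mathbf h$ and $x+\omega'\cdot\mathbf h$
modulo $p$ are independent, and $x^2+y^2$ has at most two roots $x$ modulo
$p$. Take absolute values and average over the $\alpha_\omega$ first,
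using \eqref{pointwise}. The contribution is
$\ll\eta^{-O(1)}\sum_{p\geq w}p^{-2}\ll w^{-1/2}$.
\end{proof}

On each row $y\neq0$, expand $h(x+iy)$ into $q$ additive characters of
$x$. Apply Proposition \ref{inverse}(2) to a constant multiple of
$\eta^21_I\varpi(\cdot+iy)$ and the nilsequences
$\Phi(x^2+y^2)e(ax/q)$. By the Claim, each of these correlations is
$O(\exp(-\sqrt{\log N}))$. The row $y=0$ contributes
$O(\eta^{-2}\sqrt M+U^2)$ trivially. Altogether
$\sum_{\xi\in\Omega}\varpi(\xi)h(\xi)\Phi(|\xi|^2)\ll\eta M$, which means
that
\begin{equation}\label{rot1}
\sum_{\xi\in\Omega}h(\xi)\Phi(|\xi|^2)
=\E_{\alpha\in\cS}\,|\alpha|^2\sum_{\gamma\in\alpha^{-1}\Omega}
h(\alpha\gamma)\Phi(|\alpha\gamma|^2)+O(\eta M).
\end{equation}

Let $\zeta\equiv\alpha_0/\bar\alpha_0\Mod q$. Apply \eqref{rot1} to the
function $h(\zeta\,\cdot)$, with $\bar\alpha_0$ in place of $\alpha_0$.
The set $\cS$ is then replaced by its conjugate. Since
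$\zeta\bar\alpha\equiv\alpha\Mod q$ and
$|\bar\alpha\gamma|=|\alpha\gamma|$ for $\alpha\in\cS$, we obtain
\begin{equation}\label{rot2}
\sum_{\xi\in\Omega}h(\zeta\xi)\Phi(|\xi|^2)
=\E_{\alpha\in\cS}\,|\alpha|^2\sum_{\gamma\in\bar\alpha^{-1}\Omega}
h(\alpha\gamma)\Phi(|\alpha\gamma|^2)+O(\eta M).
\end{equation}
The convex sets $\alpha^{-1}\Omega$ and $\bar\alpha^{-1}\Omega$ differ by
a rotation through an angle $O(\eta)$. Their symmetric difference
therefore contains $O(\eta M/|\alpha|^2)$ lattice points. So \eqref{rot1}
and \eqref{rot2} differ by $O(\eta M)$. Averaging over $\alpha_0$ finishes
the proof.
\end{proof}

To pass from Gaussian integers to Gaussian primes we use the main estimate
of \cite{Kai}, which is outlined in \S2 of that paper. Let
$\Lambda_{\Z[i]}(\xi)=\log\Nm\fp$ if $(\xi)$ is a positive power of a
prime ideal $\fp$, and let $\Lambda_{\Z[i]}(\xi)=0$ otherwise. For
$N^{1/3}\leq M\leq N$ put $v=\exp((\log\sqrt M)^{1/10})$. The Siegel model
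of level $v$ is
\[
\Lambda_{\Z[i],\mathrm S}(\xi)=c_v\,1_{p\,\nmid\,|\xi|^2\text{ for all }p<v}\,
\big(1-\chi_\dagger(\xi)|\xi|^{2(\beta_\dagger-1)}\big).
\]
Here $c_v\asymp\log v$ is a normalising constant. Further, $\chi_\dagger$
is the unique primitive real Hecke character, of conductor norm at most
$v$, whose $L$-function has a real zero $\beta_\dagger>1-c_0/\log v$. The
second term is omitted if there is no such character.

\begin{proposition}[Kai \cite{Kai}]\label{kai}
There is $c_1>0$ such that, for every convex
$\Omega\subseteq[-\sqrt M,\sqrt M]^2$ and every nilsequence
$\Theta\in\cN(s,C)$ on $\Z[i]\cong\Z^2$,
\[
\sum_{\xi\in\Omega\cap\Z[i]}
(\Lambda_{\Z[i]}-\Lambda_{\Z[i],\mathrm S})(\xi)\,\Theta(\xi)
\ll M\exp(-(\log M)^{c_1}).
\]
\end{proposition}

\begin{lemma}[Rotation lemma for primes]\label{rotprime}
There is $c>0$ with the following property. Let $M$, $\Omega$ and $\Phi$
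be as in Lemma \ref{rot}. Let $h$ be $1$-bounded, of period
$q\leq\exp((\log N)^c)$. Then
\[
\sum_{\substack{\xi\in\Omega\cap\Z[i]\\|\xi|^2\ \mathrm{prime}}}
(h-h^\circ)(\xi)\Phi(|\xi|^2)\ll M\exp(-(\log N)^c).
\]
\end{lemma}
\begin{proof}
The intersection of $\Omega$ with a disc is convex, so partial summation
in $|\xi|^2$ is available. Inert primes and proper prime powers contribute
$O(M^{2/3})$. It therefore suffices to bound the sum with the weight
$\Lambda_{\Z[i]}$. Expand $h-h^\circ$ into $q^2$ additive characters. If
$c$ is small, Proposition \ref{kai} allows us to replace the weight by
$\Lambda_{\Z[i],\mathrm S}$. The factor $|\xi|^{2(\beta_\dagger-1)}$ is
then removed by partial summation.

The characters $\fa\mapsto\chi_\dagger(\fa)$ and
$\fa\mapsto\chi_\dagger(\bar\fa)$ have the same $L$-function and the same
conductor norm. By uniqueness they are equal. Hence each function
\[
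\theta(\xi)=1_{e\,\mid\,|\xi|^2}\qquad\text{or}\qquad
\theta(\xi)=1_{e\,\mid\,|\xi|^2}\,\chi_\dagger(\xi)
\]
is invariant under all the maps $\xi\mapsto\xi\alpha/\bar\alpha$. It
follows that $\theta\cdot(h-h^\circ)=\theta h-(\theta h)^\circ$.

Lemma \ref{sieve}(1) expresses the model through such functions $\theta$
with $e\leq\exp(2(\log N)^{1/5})$, at the cost of an error
$O(Mv^{-1/2})$. The period of each $\theta h$ is at most
$\exp((\log N)^{1/4})$. Apply Lemma \ref{rot} and sum over $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ncB}]
Multiplying out the definition of $\Lambda^\sharp$, we find that
\[
R^\sharp(n)=\frac14\sum_{|\xi|^2=n}\;\sum_{J\subseteq[m]}a_J(\xi)h_J(\xi).
\]
Here $h_J(\xi)=0$ if $\Im\xi$ is odd, and otherwise
\[
h_J(\xi)=\prod_{j\in[m]}\Lambda_{<z}(\ell_j(\xi))
\prod_{j\in J}\chi_*(\ell_j(\xi)).
\]
The other factor is
\[
a_J(\xi)=\prod_{j\in J}\Big(-\chi_*(\operatorname{sgn}\ell_j(\xi))
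\max(1,|\ell_j(\xi)|)^{\beta_*-1}\Big),
\]
with $\operatorname{sgn}0=1$. Only $J=\emptyset$ occurs unless $q_*<z$.
Define
\[
R^\flat(n):=\frac14\sum_{|\xi|^2=n}\;\sum_{J}a_J(\xi)h_J^\circ(\xi).
\]

\emph{Proof of (1).} Let $|\xi|^2=n\in\cA$. By the Chinese remainder
theorem, $h_J^\circ(\xi)$ is a product of local averages, one for each
$p<z$.

If $p$ is odd, the map $\alpha\mapsto\alpha/\bar\alpha$ on the units
modulo $p$ has kernel $\mathbb F_p^\times$. Its image thus consists of all
$p-\chi_4(p)$ elements of norm one. Hence $\xi\alpha/\bar\alpha$ is
uniformly distributed on the conic $Q\equiv n\Mod p$.

If $p=2$, then $\alpha/\bar\alpha=\alpha^2/|\alpha|^2\equiv\pm1\Mod4$, and
this leaves the $2$-part of $h_\emptyset$ unchanged. For $\xi=x+2iy$, the
number $x$ is odd and $n\equiv1+4y\Mod8$. So this $2$-part equals
$\sigma_2(n)$.

It follows that the term $J=\emptyset$ of $R^\flat(n)$ is exactly
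$r_Q(n)\sigma_{<z}(n)$.

Now let $J\neq\emptyset$, and let $p\mid q_*$ be good. The function
$\prod_{j\in J}\ell_j$ has a simple zero on the conic over
$\overline{\mathbb F}_p$. By Weil's bound, the local average at $p$ is
$O(p^{-1/2})$. Therefore $h_J^\circ(\xi)\ll(\log z)^mq_*^{-1/3}$, and (1)
follows from \eqref{siegel}.

\emph{Proof of (2).} Each factor of $a_J$ is a bounded function of
$\ell_j(\xi)$ with total variation $O(1)$. Thus $a_J$ is an integral of
indicators of convex sets against a measure of mass $O(1)$. It is enough
to show that
\begin{equation}\label{last}
\frac1N\sum_{\xi\in\Omega,\ |\xi|^2\in\cA}(h-h^\circ)(\xi)\Phi(|\xi|^2)
\end{equation}
is negligible when $h=h_J$ and $\Omega$ is a convex subset of the disc
$|\xi|^2\leq N$.

Put $Z=z^{\lceil\log z\rceil}=\exp((\log N)^{o(1)})$. Lemma
\ref{sieve}(1), applied to the odd primes below $z$, gives
$h_J=\sum_eg_e+O(F)$. There are at most $Z$ functions $g_e$. Each has size
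$O((\log z)^m)$ and period at most $16zZ$. The function $F\geq0$ is a sum
of at most $Z$ functions of the same size and of period at most $Z$, and
its mean is $O((\log z)^m/z)$. Consequently
$h_J^\circ=\sum_eg_e^\circ+O(F^\circ)$, and $F^\circ$ has the same
properties as $F$. These two error terms contribute $O(z^{-1/2})$ to
\eqref{last}.

It now suffices to bound \eqref{last} by $O(\exp(-(\log N)^c))$ for every
$1$-bounded $h$ of period at most $16zZ$. The terms with
$|\xi|^2\in\cA_1$ are covered by Lemma \ref{rotprime} with $M=N$, since
only $O(Y)$ points have norm below $Y$.

Consider the terms with $|\xi|^2\in\cA_2$. If $|\xi|^2$ is a product of
two distinct primes, there are exactly eight ways to write
$\xi=\alpha\gamma$ with $|\alpha|^2$ and $|\gamma|^2$ prime. Squares of
primes account for only $O(\sqrt N)$ points $\xi$ and pairs
$(\alpha,\gamma)$. Fix $\alpha$ of prime norm in $[Y,N/Y]$. Then $\gamma$
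ranges over the elements of prime norm in
$\alpha^{-1}\Omega\setminus\{|\gamma|^2<Y\}$, which is a difference of two
convex sets. Apply Lemma \ref{rotprime} with $M=N/|\alpha|^2$, the
periodic function $h(\alpha\,\cdot)$ and the nilsequence
$\Phi(|\alpha|^2\,\cdot)$. The sum over $\gamma$ is
$O(N|\alpha|^{-2}\exp(-(\log N)^c))$. Since
$\sum_\alpha|\alpha|^{-2}\ll1$, this proves (2), and with it the Main
Theorem.
\end{proof}

\end{document}
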